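# Perfect Simulation of Local Las Vegas Algorithms with Optimal Overhead

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Las Vegas algorithm in the LOCAL model may fail, but every failure is noticed by some node. Fu, Jiang and Yin showed that its output conditioned on success can be sampled with zero error, at a polylogarithmic overhead. We determine this overhead up to a constant factor. Suppose the algorithm succeeds with probability at least $\gamma$, and let $L=\ln(1/\gamma)$.

- A single zero-error simulation has overhead $O(1+L)$ in expectation, and $O(1+L+\ln\frac1\epsilon)$ with probability $1-\epsilon$ for every $\epsilon$. Neither bound depends on the size $n$ of the network.
- For a prescribed $\epsilon$, the optimal overhead is $\Theta\big(1+L+\frac{\ln(1/\epsilon)}{\ln(2+\ln(1/\epsilon)/L)}\big)$.

For constant $\gamma$, the high-probability overhead drops from $\tilde O(\log^{12}n)$ to a tight $\Theta(\log n/\log\log n)$.

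## 1 Introduction

A sequential algorithm that certifies its own failures [Bab79] can be restarted until it succeeds. The result is an exact sample of its output conditioned on success. In a network a restart is expensive, because news of a failure has to reach every node.

**The LOCAL model.** The nodes of a graph have distinct IDs and private random bits. They exchange messages in synchronous rounds, with no bound on message size or local computation. In a *$t$-round Las Vegas algorithm* [GHK18], every node produces an output and a failure bit after $t\ge1$ rounds. The algorithm succeeds if no node fails. A *perfect simulation* is an algorithm whose joint output has exactly the law of the original output conditioned on success.

The *running time* $T$ of a simulation is the first round after which no message is sent and no output changes. Thus an idle node may be woken by a message and have its output overwritten. The algorithm of Fu, Jiang and Yin runs under the same convention: its active nodes write, and may later cancel, the outputs of other nodes [FJY26, Appendix A and proof of Theorem 1.5]. Irrevocable outputs are treated in Theorem 1.4 below.

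Fu, Jiang and Yin proved that an algorithm with success probability $\gamma$ has a perfect simulation that, with probability $1-\epsilon$, takes

$$t\cdot\tilde O\Big(\log^6 n\cdot\log^4\tfrac1\gamma\cdot\log^6\tfrac1\epsilon\Big)$$

rounds. To our knowledge this is the best bound so far. It leaves a basic question open.

> *What is the true cost of conditioning a local computation on success?*

**Theorem 1.1 (main theorem, informal).** *A $t$-round Las Vegas algorithm has a perfect simulation that runs, with probability $1-1/\mathrm{poly}(n)$, in*

- *$O(t\log n)$ rounds if $\gamma\ge1/\mathrm{poly}(n)$;*
- *$O(t\log n/\log\log n)$ rounds if $\gamma$ is a constant;*
- *$O(t)$ rounds if $\gamma\ge1-n^{-\Omega(1)}$.*

*The first two bounds are optimal.*

### 1.1 A tight LOCAL sampling lemma

As in [FJY26], we work in the variable framework of the Lovász local lemma (LLL). An *instance* $I$ consists of independent variables with finite domains and joint law $\nu$, and bad events $\{A_v\}_{v\in V}$. The event $A_v$ depends on a set $\mathsf{vbl}(v)$ of variables. The network is the *dependency graph*, in which two events are adjacent if they share a variable. Node $v$ knows $A_v$ and the laws of its variables, and it outputs values for $\mathsf{vbl}(v)$.

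The instance is *$\gamma$-satisfiable* if no bad event occurs with probability at least $\gamma\in(0,1)$. All nodes know $\gamma$. An *exact sampler* outputs an assignment with law $\mu_I$, which is $\nu$ conditioned on avoiding all bad events. Throughout, let

$$L=\ln\frac1\gamma,\qquad\lambda=\ln\frac1\epsilon,\qquad T^*(\gamma,\epsilon)=1+L+\frac{\lambda}{\ln(2+\lambda/L)}.$$

**Theorem 1.2 (LOCAL sampling lemma).** *There are absolute constants $\delta_0,c_0>0$ such that, for every $\delta\in(0,\delta_0]$, there is an exact sampler for $\gamma$-satisfiable instances with*

$$\Pr\big[T>c_0(L/\delta+k)\big]\le\delta^k\qquad\text{for all integers }k\ge1.$$

*In particular:*

1. *One sampler runs in $O(1+L)$ expected rounds, and in $O(1+L+\lambda)$ rounds with probability $1-\epsilon$ for every $\epsilon\in(0,1)$.*
2. *For each $\epsilon\in(0,1)$, some sampler runs in $O(T^*(\gamma,\epsilon))$ rounds with probability $1-\epsilon$.*

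The samplers do not need to know $n$, and no local lemma condition is assumed. For comparison, the expected time in [FJY26, Theorem 1.3] is $\tilde O(\log^6n\log^4\frac1\gamma)$.

**Theorem 1.3 (lower bound).** *Let $\gamma\in(0,1)$ and $\epsilon\in(0,\frac14]$. There is a $\gamma$-satisfiable instance, on a path with at most $T^*(\gamma,\epsilon)$ nodes, on which every exact sampler takes more than $T^*(\gamma,\epsilon)/12-2$ rounds with probability greater than $\epsilon$.*

One may also require each node to output only once, while continuing to relay messages. We improve the bound of [FJY26] under this stricter rule too.

**Theorem 1.4 (irrevocable outputs).** *Suppose the nodes know $n=|V|$, $\gamma$ and $\epsilon\in(0,\frac12]$. There is an exact sampler in which no output is ever changed and, with probability at least $1-\epsilon$, all nodes output within $O(L+\log^3(n/\epsilon))$ rounds.*

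### 1.2 Perfect simulation via the sampling lemma

As in [FJY26], the random seed of each node ranges over a finite set.

**Theorem 1.5 (formal version of Theorem 1.1).** *Every $t$-round Las Vegas algorithm with success probability at least $\gamma$ has perfect simulations that satisfy Theorems 1.2 and 1.4, with the round bounds multiplied by $O(t)$.*

*Conversely, let $\epsilon\le\frac14$ and $n>tT^*(\gamma,\epsilon)$. There is such an algorithm on the $n$-node path for which every perfect simulation takes more than $t\,(T^*(\gamma,\epsilon)/12-2)$ rounds with probability greater than $\epsilon$.*

*Proof.* We use the reduction of [FJY26]. The variables are the seeds, $A_v$ is the event that $v$ fails, and $\mathsf{vbl}(v)$ consists of the seeds within distance $t$ of $v$. This instance is $\gamma$-satisfiable, and one round in its dependency graph costs $2t$ rounds in the network. Each node computes its output from the sampled values on $\mathsf{vbl}(v)$. The converse is proved in Section 9. ∎

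## 2 Preliminary

### 2.1 Graph and LLL notation

We write $B_r(v)$ for the ball and $S_r(v)$ for the sphere of radius $r$ around $v$ in the dependency graph. Let $S_{[a,b]}(v)=\bigcup_{a\le r\le b}S_r(v)$. Diameters of vertex sets are measured in the whole graph. Events are ordered by their IDs.

For $\Lambda\subseteq V$, let $\mathsf{vbl}(\Lambda)=\bigcup_{v\in\Lambda}\mathsf{vbl}(v)$, and let $\Omega(\Lambda)$ be the set of assignments that avoid all events in $\Lambda$. Put

$$Z(\Lambda)=\nu(\Omega(\Lambda)),\qquad w(\Lambda)=-\ln Z(\Lambda),\qquad\mu_\Lambda=\nu(\cdot\mid\Omega(\Lambda)).$$

For a partial assignment $\sigma$, put $Z(\Lambda\mid\sigma)=\nu(\Omega(\Lambda)\mid\sigma)$.

We call $w(\Lambda)$ the *weight* of $\Lambda$. Weight is monotone and at most $L$. It is additive over sets at pairwise distance at least 2, since such sets share no variables. The probability that some event of $\Lambda$ occurs is at most $w(\Lambda)$.

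**Fact 2.1 (Vitali covering).** *From a finite family of balls of radius at least 1, one can select balls at pairwise distance at least 2 so that every ball of the family lies in $B_{4r}(u)$ for some selected ball $B_r(u)$.*

*Proof.* Select greedily by decreasing radius. A rejected ball is within distance 1 of a selected ball $B_r(u)$ of no smaller radius, so it lies in $B_{3r+1}(u)$. ∎

### 2.2 Two inequalities for product spaces

**Reimer's inequality** [Rei00]. For events $E,E'$ in a finite product space, let $E\,\square\,E'$ be the set of assignments in which two disjoint sets of variables force $E$ and $E'$, respectively. Then $\nu(E\,\square\,E')\le\nu(E)\nu(E')$.

**Finner's inequality** [Fin92]. If each variable is used by at most two of the events $E_1,\dots,E_N$, then $\nu(\bigcap_iE_i)\le\prod_i\nu(E_i)^{1/2}$.

Call $v$ a *leader* of an assignment if $A_v$ occurs and $A_u$ does not occur for any neighbor $u<v$. This depends only on $\mathsf{vbl}(B_1(v))$. Let $q_v$ be its probability under $\nu$. The next lemma will replace union bounds over $n$ nodes.

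**Lemma 2.2.** *For every $\Lambda\subseteq V$, we have $\sum_{v\in\Lambda}q_v\le e^{w(\Lambda)}-1$.*

*Proof.* Let $E_k$ be the event that $k$ pairwise non-adjacent events of $\Lambda$ occur. Then $E_k\subseteq E_{k-1}\,\square\,E_1$, so $\nu(E_k)\le(1-Z(\Lambda))^k$. Leaders are pairwise non-adjacent. Hence their expected number in $\Lambda$ is at most $\sum_{k\ge1}(1-Z(\Lambda))^k=e^{w(\Lambda)}-1$. ∎

### 2.3 Swapping two assignments

Fix $v\in V$ and $P\subseteq V$. The *swap at radius $r$* of a pair of assignments $(x,z)$ exchanges their values on all variables outside $\mathsf{vbl}(B_{r-1}(v))$. Each event in $B_{r-1}(v)$ keeps its status in both assignments. For each event outside $B_r(v)$, the two statuses are exchanged.

We say that $r$ is *blocked* for $(x,z)$ if some event of $P\cap S_r(v)$ occurs in one of the two swapped assignments. This depends only on the values on $\mathsf{vbl}(S_r(v))$. For independent $x,z\sim\nu$, it has probability at most $2w(S_r(v))$.

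**Lemma 2.3.** *Fix radii $1\le r_1<r_2<\cdots$. Consider the pairs in which both assignments avoid $P\cap S_{r_i}(v)$ for all $i$, and for which some $r_i$ is unblocked. Swapping at the first unblocked $r_i$ is an involution on these pairs, and it preserves $\nu(x)\nu(z)$.*

*Proof.* The new assignments avoid $P\cap S_{r_i}(v)$ because $r_i$ is unblocked. On the other spheres, statuses are kept or exchanged. The earlier radii depend only on unchanged values, so they remain blocked. The radius $r_i$ remains unblocked, because a second swap restores $(x,z)$. Finally, exchanging values does not change the product $\nu(x)\nu(z)$. ∎

## 3 Exposition of the Algorithm: Light Instances

We first treat instances whose weight is spread thinly. From now on $\delta\le\delta_0$, where the constant $\delta_0$ is small enough for the estimates below.

**Definition 3.1.** An instance is *$\delta$-light* if $w(B_r(v))\le\delta r$ for all $v$ and all integers $r\ge1$.

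In this section the instance is $\delta$-light and $\gamma$-satisfiable. We put $\beta=400\delta$.

### 3.1 Checkpoints and spare samples

An integer $s\ge1$ is *calm* for $v$ if $w(S_{[s-j,s+j]}(v))\le200\delta j$ for all $j\ge1$. For $j\ge s$ this follows from lightness, so calmness is determined by the events in $B_{2s}(v)$.

The *checkpoints* $s_1(v)<s_2(v)<\cdots$ are the calm multiples of 5. We omit $v$ when it is clear. For independent samples from $\nu$, a checkpoint is blocked with probability at most $\beta$.

**Lemma 3.2.** *We have $5m\le s_m\le10m$.*

*Proof.* Each non-calm $s\le10m$ is the center of a violating interval $[s-j,s+j]\subseteq[1,20m]$. Apply Fact 2.1 to these intervals. By additivity, the selected radii satisfy $200\delta\sum j\le w(B_{20m}(v))\le20\delta m$. So at most $9\sum j<m$ integers in $[1,10m]$ are non-calm. That range contains $2m$ multiples of 5. ∎

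Each node $v$ holds a *spare sample* $\zeta^v\sim\mu_{\{u:\,u\le v\}}$, independent of everything else. It is a sample of a global distribution, but it can be revealed locally and on demand. Write $U_m(v)=\mathsf{vbl}(B_{s_m}(v))$.

**Lemma 3.3 (spare samples).**

1. *The law of $\zeta^v$ on $U_m(v)$ has density at most $3^m$ with respect to $\nu$.*
2. *One can generate $\zeta^v$ from private bits of $v$ so that the following holds for all $r\ge40m$. With probability at least $1-2m\delta^{r/40}$, its values on $U_m(v)$ can be computed from these bits and the events in $B_r(v)$.*

The proof is in Section 6.

### 3.2 A sequential sampler

At node $v$, blocking always refers to $P=\{u:u<v\}$.

> **Algorithm 1.** Draw $Y\sim\nu$ and set $x\leftarrow Y$. For each $v\in V$ in increasing order, if $A_v$ occurs in $x$:
>
> 1. find the least $m$ such that $s_m(v)$ is not blocked for $(x,\zeta^v)$;
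> 2. overwrite $x$ with $\zeta^v$ on $\mathsf{vbl}(B_{s_m-1}(v))$.

Such an $m$ exists, because an empty sphere is never blocked.

**Lemma 3.4.** *Algorithm 1 outputs an exact sample of $\mu_V$.*

*Proof.* Suppose that $x\sim\mu_P$ before step $v$. Conditioned on $A_v$ not occurring, $x$ has law $\mu_{P\cup\{v\}}$.

Conditioned on $A_v$ occurring, $(x,\zeta^v)$ has law $\nu\otimes\nu$ conditioned on $(\Omega(P)\cap A_v)\times\Omega(P\cup\{v\})$. By Lemma 2.3, the swap at the first unblocked checkpoint is a measure-preserving involution of this set. The new $x$ is the second assignment of the swapped pair. So it again has law $\mu_{P\cup\{v\}}$. ∎

### 3.3 Traces

A node that simulates Algorithm 1 locally cannot know whether some distant, earlier repair will reach it. We therefore control all the repairs that it might be led to consider.

A *move* is a pair $(v,m)$ with *center* $v$ and *level* $m\ge1$. Executing it overwrites the current assignment with $\zeta^v$ on

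$$W(v,m)=\mathsf{vbl}(B_{s_m-1}(v)).$$

Its *footprint* is $F(v,m)=B_{s_m}(v)$. The move is *legal* at $x$ if $v$ is a leader of $x$ and $s_1,\dots,s_{m-1}$ are blocked for $(x,\zeta^v)$. Legality depends only on the values of $x$ and $\zeta^v$ on

$$\mathrm{Read}(v,m)=\mathsf{vbl}(B_1(v))\ \cup\ \bigcup_{i<m}\mathsf{vbl}(S_{s_i}(v))\ \subseteq\ W(v,m).$$

A *trace* is a set of moves with distinct centers. They are executed in increasing order of their centers, starting from $Y$. The trace is *valid* if each move is legal when it is executed. The run of Algorithm 1 is a valid trace, but a valid trace may also skip repairs or stop them early.

Moves with disjoint footprints have disjoint sets $W$. This gives the following rule.

> (†) A valid trace remains valid if we delete moves whose footprints are disjoint from the footprints of all remaining moves.

A move is *marked* if it belongs to some valid trace. Let $\mathcal M$ be the union of the footprints of all marked moves.

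**Lemma 3.5 (small clusters).** *For every integer $k\ge1$, the following hold with probability at least $1-3e^{3L/\delta}\delta^{k/4-1}$.*

1. *Every marked move has level less than $k$.*
2. *Every connected component of $\mathcal M$ has diameter at most $200k$.*
3. *For every center $v$ of a marked move, $\zeta^v$ on $U_k(v)$ can be computed within $B_{40k}(v)$.*

The proof is in Section 8.

## 4 The Main Algorithm: General Case

Let $I$ be any $\gamma$-satisfiable instance, with dependency graph $G$. The algorithm has two phases. *Contraction* turns $I$ into a light instance, and *Repair* carries out Algorithm 1 on that instance.

### 4.1 The Contraction phase

For $C\subseteq V$, define an instance $I/C$ as follows. For each connected component $K$ of $G[C]$, merge the variables of $\mathsf{vbl}(K)$ into one variable, whose law is given by $\mu_K$. Then delete the events of $C$. The target distribution does not change, and weights become

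$$w_{I/C}(\Lambda)=w(C\cup\Lambda)-w(C).$$

In particular, $I/C$ is $\gamma$-satisfiable. Two of its events are adjacent exactly when they are joined by a path of $G$ whose interior lies in $C$.

**Lemma 4.1 (contraction).** *There is a set $C\subseteq V$ with the following properties.*

1. *The instance $I/C$ is $\delta$-light.*
2. *The components of $G[C]$ have diameter at most $10L/\delta$. The dependency graph $H$ of $I/C$ satisfies $\mathrm{dist}_G\le\mathrm{dist}_H+10L/\delta$.*
3. *Whether $v\in C$ is determined by the events within distance $20L/\delta+1$ of $v$.*

The proof is in Section 7. Note that the loss in item 2 is additive: a ball of radius $r$ in $H$ can be collected in $O(r+L/\delta)$ rounds.

In $O(1+L/\delta)$ rounds the nodes construct $I/C$ and draw $Y$ from its product measure. Each variable is drawn by the smallest node that uses it. The nodes also identify the leaders of $Y$, which we call *initiators*. All other nodes then become idle.

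### 4.2 The Repair phase

Balls and traces now refer to $I/C$.

For an initiator $v$ and $R\in\{32,64,\dots\}$, consider the valid traces whose footprints all lie in $B_R(v)$. One of them is $\{(v,1)\}$. Let $M_R(v)$ be the connected component containing $v$ in the union of their footprints.

> **Algorithm 2 (at an initiator $v$).**
>
> 1. Let $R_v$ be the first $R$ with $M_R(v)\subseteq B_{R/20}(v)$. Call $M_v=M_{R_v}(v)$ the *territory* of $v$, and call $R_v$ its *tag*.
> 2. Run Algorithm 1 from $Y$, visiting only the events of $M_v$. Give up if it calls for a move that is illegal or whose footprint is not contained in $M_v$.
> 3. Otherwise, send the final values on $\mathsf{vbl}(M_v)$, with the tag, to all nodes that use these variables.
>
> For each variable, a node keeps the value with the largest tag. If none arrives, it keeps the value in $Y$.

To do this, $v$ collects balls, including their random bits, until it has enough information. The radius starts at $1+\lceil L/\delta\rceil$ and doubles.

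Valid traces can be listed by repeatedly appending a move of level 1 or raising the level of the last move. So the only spare values ever needed are those of $\zeta^u$ on $U_m(u)$ for marked moves $(u,m)$.

**Lemma 4.2.** *The values finally kept by the nodes are the output of Algorithm 1.*

The proof is in Section 8.3.

### 4.3 Wrapping up (Proof of Theorem 1.2)

Exactness follows from Lemmas 3.4 and 4.2.

Suppose that the conclusions of Lemma 3.5 hold with parameter $k'$. Each $M_R(v)$ lies in one component of $\mathcal M$, so $R_v\le8000k'$. A ball of radius $O(k')$ in $H$ therefore determines everything that $v$ needs. By Lemma 4.1, $T=O(k'+L/\delta)$.

Take $k'=4(k+\lceil3L/\delta\rceil+2)$. The exceptional probability is then at most

$$3e^{3L/\delta}\,\delta^{k+3L/\delta+1}\le\delta^k.$$

Item 1 is the case $\delta=\delta_0$. For item 2, take $\delta=\min(\delta_0,\sqrt{L/\lambda})$ and $k=\lceil\lambda/\ln(1/\delta)\rceil$. Then $\ln(1/\delta)=\Omega(\ln(2+\lambda/L))$, so $k=O(T^*)$. Also $L/\delta\le L/\delta_0+\sqrt{L\lambda}=O(T^*)$. ∎

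## 5 Related Work and Discussions

The closest work is [FJY26]. From it we take the problem, its LLL formulation, and the insight that satisfiability leaves many easy rings across which correlations decay. Algorithm 2 also follows its scheme of doubling a radius and letting larger simulations override smaller ones. Its algorithm augments the instance with new bad events and samples recursively; we use neither step.

Ghaffari, Harris and Kuhn [GHK18] removed failures from local algorithms without preserving the output distribution. Exact distributed samplers for particular classes of distributions appear in [FY18, PS23, DSV26].

Several tools are borrowed from elsewhere.

- Growing an exact sample step by step goes back to the randomness recycler [FH00]. Liu, Wang, Yin, Zhang and Zhou [LWY+26] insert constraints one at a time to sample in the local lemma regime, with a different repair step.
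- Swapping two copies of a Markov field is van den Berg's disagreement argument [vdB93].
- Refining a probability until a random comparison is decided is the method of Anand and Jerrum [AJ22].
- Our witnesses are modeled on those of Moser and Tardos [MT10].
- The lower bound uses the path-correlation method of [FSY17], and the appendix uses freezing in the style of Beck [Bec91].

**Discussion.** Two gaps remain. First, the bound $O(T^*)$ needs $\epsilon$ in advance. The sampler that serves all $\epsilon$ at once is proved optimal only up to a factor $O(\ln(2+\lambda/L))$. Second, Theorem 1.4 matches the lower bound when $L\ge\log^3(n/\epsilon)$, but we do not know the optimal time with irrevocable outputs for smaller $L$. Like [FJY26], we make no claim about local computation or message size.

## 6 Analysis of Correlation Decay

The first lemma holds for every instance.

**Lemma 6.1.** *Let $\Lambda\subseteq V$ and $\Lambda'=\Lambda\cap B_r(v)$. Let $\sigma$ assign some variables of $\mathsf{vbl}(B_a(v))$. Suppose that the radii $a+2\le r_1<\dots<r_p\le r$ differ by at least 2 and satisfy $w(S_{r_i}(v))\le b$. Then*

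$$\big|Z(\Lambda\mid\sigma)Z(\Lambda')-Z(\Lambda'\mid\sigma)Z(\Lambda)\big|\le(2b)^p\,Z(\Lambda\setminus B_{r+1}(v)).$$

*Proof.* Draw $x\sim\nu(\cdot\mid\sigma)$ and $z\sim\nu$ independently. The two products are the probabilities of

$$E_1=\{x\in\Omega(\Lambda),\ z\in\Omega(\Lambda')\}\quad\text{and}\quad E_2=\{x\in\Omega(\Lambda'),\ z\in\Omega(\Lambda)\}.$$

Let $N$ be the event that all $r_i$ are blocked, with $P=\Lambda$. The involution of Lemma 2.3 leaves $\sigma$ in place and maps $E_1\setminus N$ onto $E_2\setminus N$. So the difference is at most $\max_j\Pr[E_j\cap N]$.

The variables of $\sigma$, of the $p$ spheres, and of $\Lambda\setminus B_{r+1}(v)$ form pairwise disjoint sets. On $E_j$, a specified one of $x,z$ avoids $\Lambda\setminus B_{r+1}(v)$. The bound follows by independence. ∎

*Proof of Lemma 3.3.* Let $P_r=\{u\le v\}\cap B_r(v)$. For an assignment $\sigma$ on $U_m(v)$, put $g_r(\sigma)=Z(P_r\mid\sigma)/Z(P_r)$. For large $r$, this equals the density $g(\sigma)$ of $\zeta^v$ on $U_m(v)$.

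Let $r\ge40m$. By Lemma 3.2, the checkpoints $s_i$ with $m<i\le r/10$ lie in $[s_m+5,r]$, and there are at least $r/20$ of them. Lemma 6.1 with $\Lambda=P_{r+1}$, together with lightness, gives

$$|g_{r+1}(\sigma)-g_r(\sigma)|\le\frac{\beta^{r/20}}{Z(P_r)Z(P_{r+1})}\le\beta^{r/20}e^{3\delta r}\le\big(\delta^{1/40}/2\big)^r.$$

Summing these bounds,

$$|g(\sigma)-g_r(\sigma)|\le\delta^{r/40}\qquad(r\ge40m).\tag{1}$$

Hence $g\le g_{40m}+1\le e^{40\delta m}+1\le3^m$, which is item 1.

For item 2, generate $\zeta^v$ on $U_1(v),U_2(v),\dots$ in turn. Only the connected component of $v$ is ever used. Given the values $\sigma$ on $U_{m-1}(v)$, propose an extension $\sigma'$ to $U_m(v)$ from $\nu$. Draw $\xi$ uniformly from $[0,3^m]$, accept if $\xi\le g(\sigma')$, and otherwise try again. For $m=1$, $\sigma$ is empty and $g(\sigma)=1$.

This is rejection sampling, so it produces the correct conditional law. A trial succeeds with probability $g(\sigma)/3^m$. Averaged over $\sigma$, which has probability $\nu(\sigma)g(\sigma)$, the expected number of trials is at most $3^m$.

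By (1), the events in $B_r(v)$ decide a trial unless $|\xi-g_r(\sigma')|\le\delta^{r/40}$. This has probability at most $2\delta^{r/40}/3^m$. So each of the first $m$ stages contains an undecided trial with probability at most $2\delta^{r/40}$. ∎

## 7 Analysis of Contraction (Proof of Lemma 4.1)

Call a ball of radius $r\ge1$ *heavy* if its weight exceeds $\delta r$. Let $C_0=\emptyset$, and obtain $C_{i+1}$ from $C_i$ by adding all heavy balls of $I/C_i$. The sequence stabilizes at a set $C$, and item 1 holds by construction.

**Distances.** Let $f:V\to\mathbb Z$ change by at most 1 along each edge of $G$. We claim that

$$|f(C_i)|\le10\,w(C_i)/\delta\le10L/\delta.\tag{2}$$

Suppose that $u,u'$ are at distance at most $\rho$ in $I/C_i$. They are joined by a walk in $G$ with at most $\rho+1$ vertices outside $C_i$. Along this walk, $f$ takes every integer value between $f(u)$ and $f(u')$. Therefore:

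> (∗) At most $\rho+1$ integers between $f(u)$ and $f(u')$, inclusive, lie outside $f(C_i)$.

Apply Fact 2.1 to the heavy balls of $I/C_i$. By additivity, the selected radii satisfy $\delta\sum r\le w(C_{i+1})-w(C_i)$. By (∗), a ball of radius $4r$ contributes at most $8r+2\le10r$ values outside $f(C_i)$. This proves (2) by induction.

Now take $f=\mathrm{dist}_G(u,\cdot)$ on the component of $u$. Then (2) bounds the diameters of the components of $G[C]$, and (2) with (∗) bounds $\mathrm{dist}_G$. This proves item 2.

**Locality.** Let $R=\lfloor20L/\delta\rfloor+1$. Run the same process on the sub-instance formed by the events in $B_R(v)$, and call its sets $C_i'$ and $C'$. Apply (2) to both processes with $f=\mathrm{dist}_G(v,\cdot)$. It shows that some sphere $S_j(v)$ of $G$, with $1\le j\le R$, meets neither $C$ nor $C'$.

We show by induction on $i$ that $C_i$ and $C_i'$ agree on $B_j(v)$. Let $B$ be a heavy ball at step $i$ of one process, and suppose that it meets $B_j(v)$. The ball and the walks that define it lie in the final set of that process. So they avoid $S_j(v)$ and lie in $B_{j-1}(v)$.

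The ball with the same center and radius in the other process is the same set. Indeed, a walk that leaves $B_{j-1}(v)$ first enters $S_j(v)$. Up to that point it is available in both processes, so it would put a vertex of $S_j(v)$ into $B$.

Since $S_j(v)$ separates its inside from its outside, $w(C_i\cup B)-w(C_i)$ depends on $C_i$ only through $C_i\cap B_{j-1}(v)$. Hence $B$ is heavy in both processes. This completes the induction, and $v\in C$ if and only if $v\in C'$. ∎

## 8 Analysis of Repair

The instance is $\delta$-light throughout this section. For a trace $h$, let $|h|$ be the sum of its levels.

### 8.1 Counting witnesses

**Lemma 8.1.** *For every fixed trace $h$,*

$$\Pr[h\text{ is valid}]\le\prod_{(v,m)\in h}q_v\,3^m\beta^{m/2-1}.$$

*Proof.* The *entries* are the values of $Y$, together with the values of $\zeta^v$ on $W(v,m)$ for $(v,m)\in h$. Since $h$ is fixed, so is the entry that each variable holds at each time. By Lemma 3.3, at the cost of a factor $\prod3^m$, we may assume that all entries are independent with the marginals of $\nu$.

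Validity consists of tests. The move $(v,m)$ has one *leader test*, of probability $q_v$, and $m-1$ *checkpoint tests*, each of probability at most $\beta$. Every test uses *old* entries, held just before its move. A checkpoint test also uses *new* entries, written by its move.

Different tests of one move concern disjoint variables, and a move overwrites everything it reads. So each entry is used at most once as an old entry and at most once as a new entry.

Discard every checkpoint test that has a new entry used by a leader test. We claim that each leader test causes at most one discard. Suppose that the leader test of $u$ uses an entry written by $(v,m)$ on $\mathsf{vbl}(S_{s_i}(v))$, where $i<m$. Then $|\mathrm{dist}(u,v)-s_i|\le2$, so

$$B_1(u)\subseteq B_{s_i+3}(v)\subseteq B_{s_m-1}(v).$$

Thus $(v,m)$ overwrote all of $\mathsf{vbl}(B_1(u))$. It is the last move before $u$ to do so, since its entry survived. This determines $(v,m)$. Checkpoints are at least 5 apart, so $\mathrm{dist}(u,v)$ then determines $i$.

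At least $\sum(m-2)$ checkpoint tests remain. The leader tests are independent of each other and of the remaining tests. Finner's inequality bounds the joint probability of the remaining tests by $\beta^{\sum(m-2)/2}$. ∎

Write $b\prec a$ if the move $b$ has a smaller center than the move $a$ and $W(b)\cap\mathrm{Read}(a)\neq\emptyset$. A *witness* with *root* $a$ is a trace containing $a$ in which every move is linked to $a$ by a chain $b\prec\dots\prec a$. Its *region* is the union of its footprints. The region is connected and has diameter at most $20|h|$.

In a valid trace, the moves linked to a given move $a$ form a valid witness, since each of them reads the same values as before. So every marked move is the root of a valid witness.

**Lemma 8.2.** *For every $v$, the sum over all witnesses $h$ whose root has center $v$ satisfies*

$$\sum_h\Pr[h\text{ is valid}]\,\delta^{-|h|/4}\le q_v/\delta.$$

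*Proof.* Put $\kappa=3\beta^{1/2}\delta^{-1/4}=60\delta^{1/4}$ and $\pi(v,m)=q_v\kappa^m/\beta$. By Lemma 8.1, the term of $h$ is at most $\prod_{b\in h}\pi(b)$.

Let $\Gamma(a)$ be the sum of $\prod_{b\in h\setminus\{a\}}\pi(b)$ over the witnesses $h$ with root $a$. A spanning tree of the relation $\prec$ splits $h\setminus\{a\}$ into witnesses with distinct roots $b\prec a$. Hence

$$\Gamma(a)\le\prod_{b\prec a}\big(1+\pi(b)\Gamma(b)\big).$$

We prove $\Gamma(v,m)\le e^m$ by induction on $v$. If $(u,m')\prec(v,m)$, then $u$ lies in $B_{10m'+1}(v)$ or in $S_{[s_i-10m',\,s_i+10m']}(v)$ for some $i<m$. By lightness and calmness, each of these $m$ sets has weight at most $2000\delta m'$. By Lemma 2.2, the sum of $q_u$ over each set is at most

$$e^{2000\delta m'}-1\le5\beta m'e^{2000\delta m'}.$$

Therefore

$$\ln\Gamma(v,m)\le m\sum_{m'\ge1}5m'\big(e^{1+2000\delta}\kappa\big)^{m'}\le m.$$

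Finally, $\sum_m\pi(v,m)e^m\le q_v/\beta\le q_v/\delta$. ∎

### 8.2 Clusters are small (Proof of Lemma 3.5)

**Levels.** By Lemmas 2.2 and 8.2, the probability that some valid witness has $|h|\ge k$ is at most $e^L\delta^{k/4-1}$. If there is no such witness, item 1 holds.

**Diameters.** Suppose that all valid witnesses have $|h|<k$, but some component $K$ of $\mathcal M$ has diameter greater than $200k$. The component is a union of regions of valid witnesses. The first move of a valid witness is centered at a leader of $Y$, so $K$ contains such a leader $o$. Then $K$ meets $S_j(o)$ for every $j\le100k$.

Map each region to its set of distances from $o$. This is an interval of at most $21|h|$ integers. Choose a minimal family of these intervals that covers the $70k$ integers in $(30k,100k]$. Ordered by left endpoints, the odd-numbered intervals are pairwise disjoint, and so are the even-numbered ones. One of these two classes contains at least $35k$ integers.

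We obtain valid witnesses with $\sum|h|\ge k$, pairwise disjoint regions, and roots centered in distinct spheres around $o$. Each region has diameter less than $20k$, so it is at distance more than $10k$ from $o$.

For a fixed $o$ and a fixed such family, the validity events and the event that $o$ is a leader depend on disjoint randomness. Summing over all choices with Lemma 8.2 bounds the probability by

$$\delta^{k/4}\sum_oq_o\prod_j\Big(1+\frac1\delta\sum_{v\in S_j(o)}q_v\Big)\ \le\ \delta^{k/4}\sum_oq_o\prod_je^{w(S_j(o))/\delta}\ \le\ \delta^{k/4}e^{L+2L/\delta}.$$

The first step uses Lemma 2.2 and the inequality $1+(e^y-1)/\delta\le e^{y/\delta}$ for $y\ge0$. The second uses Lemma 2.2 and $\sum_jw(S_j(o))\le2L$, which follows by treating even and odd $j$ separately.

**Spare samples.** The node $v$ is the center of a marked move exactly when it is a leader after some valid trace with smaller centers. This event is independent of the bits that generate $\zeta^v$. By Lemma 8.2, its probability is at most $q_v/\delta$. By Lemmas 2.2 and 3.3, item 3 fails with probability at most

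$$(e^L/\delta)\cdot2k\delta^k\le e^L\delta^{k/4-1}.$$

Adding the three bounds proves the lemma. ∎

### 8.3 Correctness of the simulation (Proof of Lemma 4.2)

**Territories are nested.** Suppose that $M_u$ and $M_v$ intersect or are adjacent, and that $R_u\le R_v$. By (†), $M_u$ is a union of footprints of valid traces that lie entirely in $M_u$. Its diameter is at most $R_v/10$, so $M_u\subseteq B_{R_v}(v)$. By connectivity, $M_u\subseteq M_v$.

Hence distinct maximal territories are at distance at least 2. Moreover, the largest tag among the territories that use a given variable belongs to a maximal territory.

**Every move of Algorithm 1 has its footprint in a territory.** We use induction along the run. Let $(v,m)$ be the next move. We show in turn, for $i=1,\dots,m$, that $F(v,i)$ lies in a territory.

First, $F(v,i)$ meets some territory. For $i>1$ this follows from the previous step. For $i=1$, either $v$ is an initiator, or an earlier move has overwritten a variable of $\mathsf{vbl}(B_1(v))$.

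Among the maximal territories that meet $F(v,i)$, let $M_u$ have the largest tag $R$. We claim that $s_i\le0.4R$. For $i=1$, we have $s_1\le10$ and $R\ge32$. For $i>1$, the sphere at $s_{i-1}$ is blocked and hence nonempty. It lies, together with $v$, in a territory of diameter at most $R/10$. So $s_{i-1}\le R/10$, and $s_i\le4s_{i-1}$ by Lemma 3.2.

Take the move $(v,i)$ together with the earlier moves in the maximal territories that meet $F(v,i)$. By (†), this is a valid trace. Its footprints lie within distance $R/20+0.8R+R/10<R$ of $u$. Since $F(v,i)$ meets $M_u$, the definition of $M_u$ gives $F(v,i)\subseteq M_u$.

**Conclusion.** Let $M$ be a maximal territory. Moves of Algorithm 1 outside $M$ do not change $\mathsf{vbl}(M)$. A move inside $M$ is determined by the values on the variables of its footprint. So step 2 of Algorithm 2 reproduces exactly the moves inside $M$, and it does not give up. Variables outside all territories are never overwritten. ∎

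## 9 The Lower Bound (Proof of Theorem 1.3)

Let $r=\lfloor\max\{L,\ \lambda/(5\ln(2+\lambda/L))\}\rfloor$. Then $(T^*-1)/6-1\le r\le T^*$. If $r\le1$, the claimed bound is negative and there is nothing to prove.

Take uniform signs $X_0,\dots,X_r$, and bits $K_1,\dots,K_r$ that equal 1 with probability $p=\min\{1,\,2(1-e^{-L/r})\}$. Let

$$A_j=\{K_j=1\text{ and }X_{j-1}\neq X_j\},\qquad1\le j\le r.$$

The dependency graph is a path, and $Z(V)=(1-p/2)^r\ge\gamma$. Under $\mu_I$, each sign has mean zero, and the products $X_{j-1}X_j$ are independent with mean $p/(2-p)$. Hence

$$\mathbb E[X_0X_r]=\min\{1,\ e^{L/r}-1\}^r\ge\min\{1,\ L/r\}^r>3\epsilon.$$

The last inequality is clear if $r\le L$. Otherwise $r<\lambda$, and $r\ln(r/L)\le\lambda/5<\lambda-\ln3$ because $\epsilon\le\frac14$.

Suppose that $\Pr[T>\tau]\le\epsilon$ for an integer $\tau<(r-1)/2$. Let $X_0'$ and $X_r'$ be the values held by the two end nodes after $\tau$ rounds, taken to be $1$ if undefined. They are independent. With probability at least $1-\epsilon$, both equal the final outputs. So

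$$\mathbb E[X_0X_r]\le\mathbb E[X_0']\,\mathbb E[X_r']+2\epsilon\le4\epsilon^2+2\epsilon\le3\epsilon,$$

a contradiction. Since $(r-1)/2>T^*/12-2$, the theorem follows. ∎

For the converse in Theorem 1.5, give each node of the path its position as input. The node at position $jt$, for $0\le j\le r$, draws $X_j$ and outputs it. If $j\ge1$, it also draws $K_j$ and fails when $A_j$ occurs. This takes $t$ rounds. The same argument now applies to every $\tau<tr/2$.

## Appendix A Irrevocable Outputs (Proof of Theorem 1.4)

We first show that small weight at a single logarithmic scale implies decay of correlation.

**Lemma A.1.** *There is an absolute constant $c>0$ with the following property. Suppose that an instance has at most $n$ events, that $r\ge4\ln(4n)$, and that $w(B_{3r}(v))\le2cr$ for all $v$. Then, for all $\Lambda\subseteq V$ and all $v$, we have $Z(\Lambda)>0$ and:*

1. *$Z(\Lambda)\ge\frac12Z(B_{3r}(v))\,Z(\Lambda\setminus B_{r+1}(v))$.*
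2. *On any subset of $\mathsf{vbl}(v)$, the densities of $\mu_\Lambda$ and $\mu_{\Lambda\cap B_r(v)}$ with respect to $\nu$ differ by at most $e^{-r}$.*

*Proof.* We use induction on $|\Lambda|$. Remove the events of $\Lambda\cap B_{r+1}(v)$ one at a time. This writes $Z(\Lambda)/Z(\Lambda\setminus B_{r+1}(v))$ as a product of at most $n$ factors $\mu_{\Lambda'}(\overline{A_u})$, where $\Lambda'\subsetneq\Lambda$ and $u\in B_{r+1}(v)$.

The sets $\Lambda'$ and $\Lambda'\cap B_{3r}(v)$ agree on $B_r(u)$. By item 2 for both sets, each factor is within $2e^{-r}$ of $\mu_{\Lambda'\cap B_{3r}(v)}(\overline{A_u})$. The latter is at least $Z(B_{3r}(v))\ge e^{-2cr}$, so the relative error is at most $1/(2n)$. The product of the modified factors telescopes to at least $Z(\Lambda\cap B_{3r}(v))\ge Z(B_{3r}(v))$. This proves item 1, and taking $v\in\Lambda$ gives $Z(\Lambda)>0$.

For item 2, the spheres of even radius in $[2,r]$ have total weight at most $2cr$. So at least $r/4$ of them have weight at most $16c$. Apply Lemma 6.1 and divide by $Z(\Lambda)Z(\Lambda\cap B_r(v))$. By item 1, the densities differ by at most $(32c)^{r/4}\cdot2e^{4cr}$. This is at most $e^{-r}$ when $c$ is small enough. ∎

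**Preparation.** Assign each variable to the smallest event that uses it, and merge the variables assigned to the same event. There are now at most $n$ variables, and distances shrink by a factor of at most 2.

Apply Lemma 4.1 with $\delta=\min(\delta_0,c/18)$. Variables that no longer occur in any event are sampled directly. Every other variable $i$ is *hosted* by an event $v(i)$ that uses it.

Put $\eta=\epsilon/(10n)$. Choose an integer $r=O(\log(n/\epsilon))$ so that

$$r\ge4\ln(4n),\qquad e^{-r}\le\eta^2/2,\qquad e^{-cr}\le\eta/2,\qquad2n^2e^{-cr/2}\le\epsilon/4.$$

**The procedure.** We visit the variables in an order specified below. Each is *pinned* to a value, *refused*, or *skipped*. Let $\tau$ denote the values pinned so far.

Skip $i$ if a variable hosted within distance $7r$ of $v(i)$ has been refused. Otherwise, for each value $a$, put

$$\tilde g(a)=\frac{Z(B_r(v(i))\mid\tau,\,X_i=a)}{Z(B_r(v(i))\mid\tau)}.$$

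Call $a$ *safe* if both of the following hold:

- $\tilde g(a)\ge\eta$;
- $Z(B_{3r}(u)\mid\tau,X_i=a)\ge e^{-cr}$ for every $u$ with $i\in\mathsf{vbl}(B_{3r}(u))$.

Pin $i$ to each safe $a$ with probability $(1-\eta)\tilde g(a)\nu_i(a)$, and refuse $i$ with the remaining probability. This step involves only variables hosted within distance $7r$ of $v(i)$.

**Exactness.** We construct the transcript of the procedure jointly with a hidden sample $X\sim\mu_V$ that agrees with all pinned values. We maintain the following invariant.

> Given the transcript, $X$ has law $\nu^*(\cdot\mid\Omega(V))$ for a product measure $\nu^*$. Pinned variables are constant under $\nu^*$, refused variables have $\nu_i^*\ge\frac\eta2\nu_i$, and all other variables have $\nu_i^*=\nu_i$.

Consider a ball $B_{3r}(u)$. Until one of its variables is refused, lightness and safety give $Z(B_{3r}(u)\mid\tau)\ge e^{-cr}$. After that, all its unvisited variables are skipped. So under $\nu^*$ its events are avoided with probability at least $\frac\eta2e^{-cr}\ge e^{-2cr}$. Thus Lemma A.1 applies to $\nu^*$.

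Suppose that $i$ is not skipped. Then no variable of $B_r(v(i))$ has been refused. So the conditional density $g$ of $X_i$ given the transcript satisfies $|g-\tilde g|\le\eta^2/2$.

If $X_i$ is safe, pin it with probability $(1-\eta)\tilde g(X_i)/g(X_i)$, which is at most $1-\eta/2$. In all other cases, refuse $i$. This reproduces the probabilities of the procedure. A refusal multiplies the law of $X$ by a function of $X_i$ with values in $[\eta/2,1]$, followed by normalization. So the invariant is preserved.

Pinned values are therefore final. If any variable is left unpinned, the smallest node of its connected component collects the whole transcript. It samples the remaining variables from the conditional law of $X$ and distributes them, in $O(n)$ further rounds. The joint output is exact.

**Refusals are rare.** At any step that is not skipped, $X_i$ is safe but refused with probability at most $\eta+\eta^2/2$. The same bound holds for the event $\tilde g(X_i)<\eta$. Over all variables, these two cases have probability at most $3n\eta=0.3\epsilon$.

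Any other first refusal requires the event

$$E=\{Z(B_{3r}(u)\mid X_Q)<e^{-cr}\}$$

for some $u$ and some prefix $Q$ of the order. This event depends only on $\mathsf{vbl}(B_{3r}(u))$, and $\nu(E\cap\Omega(B_{3r}(u)))\le e^{-cr}$. Lemma A.1, with $3r$ in place of $r$, gives

$$\mu_V(E)\le e^{-cr}\,\frac{Z(V\setminus B_{3r+1}(u))}{Z(V)}\le2e^{-cr+9\delta r}\le2e^{-cr/2}.$$

A union bound over the at most $n^2$ pairs $(u,Q)$ gives $\epsilon/4$.

**Round complexity.** We use the randomized decomposition of Linial and Saks [LS93]. In $O(\log^2(n/\epsilon))$ rounds, it colors nodes with $O(\log(n/\epsilon))$ colors. Each color class splits into pairwise non-adjacent clusters of diameter $O(\log(n/\epsilon))$. With probability at least $1-\epsilon/4$, every node is colored.

Apply it to the graph that joins events at distance at most $7r$. Visit the variables by the colors of their hosts, cluster by cluster, and skip those with uncolored hosts. Clusters of the same color do not interact. So the status of every variable is determined within distance $O(\log^3(n/\epsilon))$ in the contracted instance.

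By Lemma 4.1, this takes $O(L+\log^3(n/\epsilon))$ rounds in the network. All variables are pinned except with probability at most $0.3\epsilon+\epsilon/4+\epsilon/4<\epsilon$. ∎
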